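# Global Dirac brackets for Dirac dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cendra, Etchechoury and Ferraro wrote the equations of a Dirac dynamical system in Hamiltonian form with a Dirac bracket. Their theorem is local and has several constant rank hypotheses, and they left the global and singular cases open. We prove a global version under a single rank hypothesis, which is necessary. It uses auxiliary canonical variables that stay zero along the motion, and we show that these cannot in general be avoided. A class in $K^{-1}(M)$ decides exactly which Dirac manifolds $M$ arise from a constraint problem. For arbitrary Dirac manifolds we obtain global Hamiltonian equations on a canonical Poisson manifold. For semialgebraic systems a piecewise version holds with no rank hypothesis.

## 1. Introduction

Manifolds and maps are smooth, submanifolds are embedded, and Dirac structures are integrable. On a Poisson manifold $(P,\Pi)$ we write $X_H=\Pi^\sharp dH=\{\cdot,H\}$.

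Functions $\chi_k$ are *second class* if the matrix $(\{\chi_k,\chi_l\})$ is invertible. If $(\Delta^{kl})$ is its inverse, their *Dirac bracket*
$$\{f,g\}^*=\{f,g\}-\{f,\chi_k\}\Delta^{kl}\{\chi_l,g\}$$
is a Poisson bracket [Di, CFZ]. Its Hamiltonian vector $X_g^*(x)$ is the unique vector in $X_g(x)+\operatorname{span}\{X_{\chi_k}(x)\}$ that is annihilated by all the $d\chi_k$.

A Dirac structure $D\subset TM\oplus T^*M$ and an energy $H$ define the *Dirac dynamical system*
$$(\dot x,dH(x))\in D_x. \tag{1}$$
For a submanifold $S\subset M$ and $x\in S$, put
$$\operatorname{Sol}_x(H)=\{v\in T_xS:(v,dH(x))\in D_x\},\qquad G_x=\operatorname{Sol}_x(0).$$
The first set is empty or an affine space over $G_x$. It is nonempty at every point if $S$ is the final submanifold of the constraint algorithm.

A *constraint realization* of $(M,D)$ consists of a Poisson manifold $(P,\Pi)$ containing $M$ and a submersion $M\to\mathfrak S$ with vertical bundle $F$. We require that $\Pi^\sharp$ be injective on the annihilator $F^\circ\subset T^*P|_M$, and that
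$$D=\{(v,\alpha)\in F\oplus T^*M:\ v=\Pi^\sharp\xi\text{ for some }\xi\text{ with }\xi|_F=\alpha|_F\}. \tag{2}$$
If $(P,\Omega)$ is symplectic, injectivity is automatic, and (2) says that the leaves of $D$ are the components of the fibres, with the pullback of $\Omega$. This is the setting of [CEF].

Shrink $P$ around $S$ so that $M$ and $S$ are closed. The conormal bundle of a closed submanifold is spanned by the differentials of finitely many functions vanishing on it. Take such functions for $M$, together with extensions of the components of $M\to\mathfrak S\hookrightarrow\mathbb R^l$. Call these the *primary constraints* $\phi_1,\dots,\phi_a$. Add functions $\phi_{a+1},\dots,\phi_m$ vanishing on $S$ until the $d\phi_i$ span $(F\cap TS)^\circ$ along $S$. The constraints may be redundant.

Write $\phi_u=\sum u^i\phi_i$, regard $\mathbb R^a$ as a subspace of $\mathbb R^m$, and extend $H$ arbitrarily to $P$. Then (2) gives
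$$\operatorname{Sol}_x(H)=\{X_{H+\phi_u}(x):u\in\mathbb R^a,\ \{\phi_i,H+\phi_u\}(x)=0\text{ for all }i\}. \tag{3}$$
Put
$$c=(\{\phi_i,\phi_j\})_{i,j\le m},\qquad \rho(x)=\operatorname{rank}\big(c(x)|_{\mathbb R^a}\big).$$
Since $G_x$ is the kernel of $d\phi$ on $\Pi^\sharp F_x^\circ$, we have $\dim G_x=\operatorname{rank}F^\circ-\rho(x)$.

### Previous results

The main theorem of Cendra, Etchechoury and Ferraro [CEF, §7] assumes:

- **(H1)** $P$ is symplectic, the $\phi_i$ are independent, and $D\cap TM$ has constant rank.
- **(H2)** The full matrix $c$ has constant rank on an open neighbourhood in $P$.
- **(H3)** $\rho$ is constant on $S$.

It concludes that near each point of $S$ the motion is Hamiltonian for a Dirac bracket. The Hamiltonian is the "abridged total energy", namely $H$ plus an arbitrary combination of $a-\rho$ primary constraints. Globalization and the singular cases are posed as future work in [CEF, §8]. The existence of a bracket on a whole neighbourhood of $S$ is left open in [CEF, §3.3].

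The closest global results I know are the following.

- Under a constant rank condition, a constraint submanifold lies coisotropically in a second class submanifold [Sn, CZ]. This gives a bracket on that submanifold, but not on a neighbourhood.
- For a symplectic submanifold, Batalin, Grigoriev and Lyakhovich [BGL] construct a global covariant Dirac bracket. In general it satisfies the Jacobi identity only on the submanifold.
- Bizdadea, Constantin and Saliu [BCS] add canonical variables to replace redundant, purely second class constraints by independent ones.
- Cattaneo and Zambon [CZ, Theorem 8.1], extending a theorem of Gotay, show that $(M,D)$ embeds coisotropically in a Poisson manifold if and only if $D\cap TM$ has constant rank.

### New results

Give $P\times\mathbb R^{4m}$ the product of $\Pi$ with the canonical bracket. Identify $P$ with $P\times0$, and pull functions on $P$ back by the projection.

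**Theorem A.** *Let $P$ be a Poisson manifold, let $\phi_1,\dots,\phi_m$ be arbitrary functions, and let $a\le m$. Define $\operatorname{Sol}$ by (3). Let $S\subset P$ be any subset on which $\rho$ is locally constant.*

1. *There are $2m$ second class functions $\chi$ on a neighbourhood of all of $S$ in $P\times\mathbb R^{4m}$, with $\chi|_P=(\phi,0)$, that have the following property. For every $H\in C^\infty(P)$ and $x\in S$, the set $\operatorname{Sol}_x(H)$ is nonempty if and only if $X_H^*(x)$ is tangent to $P$. In that case*
$$\operatorname{Sol}_x(H)=\{X^*_{H+\phi_u}(x):u\in\mathbb R^a\}. \tag{4}$$
*It suffices to let $u$ range over a smooth bundle of subspaces of dimension $a-\rho$.*
2. *Near each point of $S$, no auxiliary variables are needed. Formula (4) holds on $P$ whenever its left side is nonempty, with the $\chi_k$ chosen among the $\phi_i$ and with only $a-\rho$ primary constraints in the Hamiltonian.*

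Part 2 is the theorem of [CEF] with (H1) and (H2) deleted, and part 1 is its globalization. On a final constraint submanifold the vector fields in (4) are tangent to $S$ and preserve the fibres of $S\to\mathfrak S$. Each fibre lies in a level set of $\chi$. The bracket does not depend on $H$. The remaining hypothesis is necessary by Lemma 1 below.

The next theorem concerns the auxiliary variables. For a symplectic realization $(P,\Omega)$, a *global Dirac bracket* means a Poisson structure on a neighbourhood of $S$ in $P$ itself that is locally a Dirac bracket and satisfies (4) whenever the left side is nonempty. Put $T=F\cap TS$ and $R=T\cap T^\Omega$. Call the bracket *complete* if its corank is $\operatorname{rank}T^\Omega-\operatorname{rank}R$. This means that it uses a maximal set of second class constraints, as in [CEF].

**Theorem B.** *Suppose that $T$, $R$ and $G$ have constant rank and that $TS\subset R^\Omega$. A complete global Dirac bracket exists if and only if the vector bundle $R^\Omega/TS$ admits a flat partial connection along $T$.*

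*There is a system satisfying (H1)–(H3), with globally defined independent constraints, that has no global Dirac bracket.*

The condition $TS\subset R^\Omega$ is automatic in Dirac's original situation ($T=TS$) and when the leaves of $S$ are symplectic ($R=0$).

We next determine the scope of Theorem A. Given a Riemannian metric, there is a unique orthogonal automorphism $A$ of $TM$ with $D=\{(w+Aw,w-Aw):w\in TM\}$ [Co]. Define
$$\kappa(D)=[TM\otimes\mathbb C,A]\in K^{-1}(M)=[M,\mathrm U].$$

**Theorem C.** *A Dirac manifold has a constraint realization if and only if $\kappa(D)=0$. In that case one can take $F=TM$, so that $M$ is transverse to the symplectic leaves of $P$ and $D$ is the pullback of $\Pi$. There is a Dirac structure on $S^3$ with $\kappa\neq0$.*

The obstruction disappears if we ask for a Poisson bracket without insisting on Dirac's formula.

**Theorem D.** *Let $(M,D)$ be any Dirac manifold. The total space $D^*$, which contains $M$ as the zero section, has a Poisson structure depending only on $D$ such that the following are equivalent for every closed submanifold $S\subset M$.*

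1. *The function $\dim G_x$ is locally constant on $S$.*
2. *There are a smooth retraction $r:D^*\to M$ and functions $\psi_1,\dots,\psi_k$ vanishing on $M$ such that, for all $H$ and all $x\in S$ with $\operatorname{Sol}_x(H)\ne\emptyset$,*
$$\operatorname{Sol}_x(H)=\{X_{H\circ r+\psi_u}(x):u\in\mathbb R^k\}. \tag{5}$$

Any submanifold becomes closed after shrinking $M$ around it.

**Corollary E.** *Let $M\subset\mathbb R^n$, $D$ and $H$ be smooth and semialgebraic, or smooth and globally subanalytic. There are finitely many disjoint submanifolds $S_i\subset M$ with these properties.*

1. *On each $S_i$ the solution sets are nonempty and are given by a formula (5), always with the same Poisson structure. In particular, a solution passes through every point of $S_i$.*
2. *Every differentiable solution of (1), at all but countably many times, lies in some $S_i$ and has its velocity in the corresponding set (5).*

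No regularity of the constraint algorithm is assumed here.

## 2. Proof of Theorem A

**Lemma 1.** *For any Dirac dynamical system, suppose that $\operatorname{Sol}_x(H)=Y_0(x)+\operatorname{span}\{Y_1(x),\dots,Y_k(x)\}$ for continuous vector fields $Y_i$ along $S$. Then $\dim G_x$ is locally constant.*

*Proof.* We have $G_x=\operatorname{span}\{Y_i(x):i\ge1\}$, so its dimension is lower semicontinuous. Also, $G\oplus0$ is the kernel of the bundle map
$$\mu:D|_S\to T^*M|_S\oplus(TM|_S/TS),\qquad (v,\alpha)\mapsto(\alpha,[v]). \tag{6}$$
So its dimension is upper semicontinuous. ∎

**Lemma 2.** *Let $\chi$ be second class near $x\in P$, either in $P$ or in $P\times\mathbb R^{4m}$. Suppose that a subspace $C\subset\mathbb R^a$ satisfies:*

- *(i) $c(x)C=c(x)\mathbb R^a$;*
- *(ii) $d\phi_u(x)\in\operatorname{span}\{d\chi_k(x)\}$ for all $u\in C$;*
- *(iii) every vector of $T_xP$ annihilated by $d\phi$ is annihilated by $d\chi$.*

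*If $\operatorname{Sol}_x(H)\ne\emptyset$, then (4) holds at $x$, and $u$ may be restricted to any complement of $C$ in $\mathbb R^a$.*

*Proof.* Call $u\in\mathbb R^a$ consistent if it satisfies the equations in (3), and fix a consistent $u_0$. Given $u\in\mathbb R^a$, use (i) to choose $u_1\in C$ with $cu_1=c(u_0-u)$. Then $u+u_1$ is consistent, so
$$v=X_{H+\phi_u}(x)+X_{\phi_{u_1}}(x)\in\operatorname{Sol}_x(H).$$
By (ii) the second summand is a combination of the $X_{\chi_k}(x)$. By (iii), $d\chi(v)=0$. Hence $v=X^*_{H+\phi_u}(x)$, which proves one inclusion. If $u$ is consistent we can take $u_1=0$, which proves the other. Finally, (ii) gives $X^*_{\phi_u}(x)=0$ for $u\in C$. ∎

### The local statement

Fix $x_0\in S$. Choose $I\subset\{1,\dots,a\}$ indexing a basis among the first $a$ columns of $c(x_0)$. Extend it to a set $J$ indexing a basis among all the columns. Then $\mathbb R^m=\mathbb R^J\oplus\ker c(x_0)$, so the skew form $c(x_0)$ is nondegenerate on $\mathbb R^J$. Thus $\chi=(\phi_j)_{j\in J}$ is second class near $x_0$.

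The columns indexed by $I$ remain independent near $x_0$. Since $\rho$ is locally constant on $S$, they span $c(x)\mathbb R^a$ at nearby points of $S$. Lemma 2 with $C=\mathbb R^I$ proves part 2.

### The global statement

The idea of adding to the constraints terms linear in new canonical variables comes from the conversion method; see [BGL, BCS]. We choose these terms so that the bracket matrix becomes invertible while the primary constraints that determine the multipliers are unchanged.

The level sets of $\rho|_S$ are open and closed in $S$, so they have disjoint open neighbourhoods in $P$. We may therefore assume that $\rho$ is constant on $S$, with value $s$.

**Step 1: a bundle of multipliers.** Let $\lambda_1\ge\dots\ge\lambda_a\ge0$ be the eigenvalues of $(c|_{\mathbb R^a})^{\mathsf T}(c|_{\mathbb R^a})$. Set $\lambda_0=\infty$ and $\lambda_{a+1}=0$. The set $U=\{\lambda_s>\lambda_{s+1}\}$ is open and contains $S$.

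Over $U$ the eigenspaces of the $s$ largest eigenvalues form a smooth subbundle $C\subset U\times\mathbb R^a$. The map $c$ is injective on $C$, and $c(x)C_x=c(x)\mathbb R^a$ for $x\in S$.

Let $e$ be the orthogonal projection of $\mathbb R^m$ onto $C$. The map $ec=-(ce)^{\mathsf T}$ has rank $s$, so it maps onto $C$. Hence there is a smooth matrix function $g$ on $U$ with
$$ecg=e.$$

**Step 2: a nondegenerate form.** For $w=(u,v)\in\mathbb R^m\oplus\mathbb R^m$, put
$$\xi=u-gv,\qquad \eta=v+ec\,(1-\tfrac12e)\,\xi.$$
The map $w\mapsto(\xi,\eta)$ is a composition of two shears, so it is invertible. Therefore
$$\tilde c(w,w')=\xi\cdot\eta'-\xi'\cdot\eta$$
is a nondegenerate skew form at every point of $U$.

If $w=(u,0)$ with $u\in C$, then $\xi=u$ and $\eta=\frac12ecu$. Using $u^{\mathsf T}e=u^{\mathsf T}$ and $u^{\mathsf T}cg=u^{\mathsf T}$, we find
$$\begin{aligned}\tilde c(w,w')&=u\cdot v'+u^{\mathsf T}c(1-\tfrac12e)\xi'+\tfrac12u^{\mathsf T}ce\,\xi'\\&=u\cdot v'+u^{\mathsf T}c(u'-gv')=u^{\mathsf T}cu'.\end{aligned}$$
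So the skew matrix $b=\tilde c-(c\oplus0)$ annihilates $C\oplus0$. If $Q$ is the orthogonal projection of $\mathbb R^{2m}$ onto $(C\oplus0)^\perp$, then $Qb=bQ=b$.

**Step 3: the constraints.** Let $y,z\in\mathbb R^{2m}$ be canonical coordinates, with $\{y_i,z_j\}=\delta_{ij}$. For $w=(u,v)$ define
$$\chi_w(x,y,z)=\phi_u(x)+(Q(x)w)\cdot y+\tfrac12(b(x)w)\cdot z.$$
This is linear in $w$, so it defines $2m$ functions with $\chi|_P=(\phi,0)$. At $y=z=0$ the derivatives of $Q$ and $b$ do not contribute, and
$$X_{\chi_w}=\big(X_{\phi_u},\ \tfrac12bw,\ -Qw\big), \tag{7}$$
$$\{\chi_w,\chi_{w'}\}=u^{\mathsf T}cu'+\tfrac12(Qw\cdot bw'-bw\cdot Qw')=\tilde c(w,w').$$
Thus $\chi$ is second class on a neighbourhood of $U\times0$.

**Step 4: the dynamics.** Let $x\in S$. For $u\in C_x$ we have $d\chi_{(u,0)}=d\phi_u$ at $(x,0,0)$. The hypotheses of Lemma 2 therefore hold with $C=C_x$. If $\operatorname{Sol}_x(H)\neq\emptyset$, we obtain (4), with $u$ restricted to $\mathbb R^a\cap C_x^\perp$ if desired. In particular $X_H^*(x)$ is tangent to $P$.

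Conversely, suppose that $X_H^*(x)=X_H(x)+X_{\chi_w}(x)$ is tangent to $P$. By (7), $Qw=0$, so $w=(u,0)$ with $u\in C_x\subset\mathbb R^a$. The vector then equals $X_{H+\phi_u}(x)$ and is annihilated by $d\phi$. Hence it lies in $\operatorname{Sol}_x(H)$. ∎

**Example.** Already part 2 applies to systems outside the scope of [CEF]. Take $P=T^*\mathbb R^3$, $M=\{p_1=0\}$, $F=TM$ and
$$H=p_3+q_1\big(q_1^2+p_2^2+(p_3-q_2^2)^2\big).$$
The consistency condition $\partial H/\partial q_1=0$ gives $S=\{p_1=q_1=p_2=0,\ p_3=q_2^2\}$. There $\operatorname{Sol}_x(H)=\{\partial_{q_3}\}$, so $S$ is final and $G=0$. But $\Omega|_S=2q_2\,dq_3\wedge dq_2$ changes rank, so (H2) fails for every choice of regular constraints.

## 3. Proof of Theorem B

A Poisson structure that is locally a Dirac bracket in $(P,\Omega)$ is the same as a regular foliation by symplectic submanifolds. Let $W$ be the tangent bundle of this foliation along $S$, and put $V=W^\Omega$. Then $X_H^*=\operatorname{pr}X_H$, where $\operatorname{pr}$ projects onto $W$ along $V$.

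We have $\operatorname{Sol}_x(H)=(X_H+F^\Omega)\cap T$ and $G=F^\Omega\cap T\subset R$. So (4), for all $H$, says that $\operatorname{pr}(v+F^\Omega)=v+G$ for all $v\in T$. This is equivalent to
$$T\subset W,\qquad F^\Omega\subset G+V. \tag{8}$$

**Necessity.** By (8), $V\subset T^\Omega$ and $V\cap R=0$. Completeness gives $T^\Omega=R\oplus V$. Taking orthogonals,
$$R^\Omega\cap W=T,\qquad R^\Omega+W=TP|_S. \tag{9}$$
Thus $TP|_S/W\cong R^\Omega/T$. The Bott connection $\nabla_X[Y]=[[X,Y]]$ of the foliation restricts to a flat connection along $T$ on this bundle. It preserves the subbundle $TS/T$, since brackets of vector fields tangent to $S$ are tangent to $S$. It therefore descends to $R^\Omega/TS$.

**Sufficiency.** A complement of $G$ in $F^\Omega$ lies in $T^\Omega$ and meets $R$ trivially, because $F^\Omega\cap R=G$. Enlarge it to a complement $V$ of $R$ in $T^\Omega$. Since $R$ is the radical of $T^\Omega$, both $V$ and $W=V^\Omega$ are symplectic. They satisfy (8) and (9).

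In particular $W\cap TS=T$. Choose splittings
$$W=T\oplus W',\qquad TP|_S=TS\oplus W'\oplus N.$$
By (9), $N\cong R^\Omega/TS$. The horizontal lift of $T$ for a flat partial connection defines a foliation of the total space of $N$, tangent to $T$ along the zero section. Pull it back by the projection $W'\oplus N\to N$. Then transfer it to $P$ by a tubular neighbourhood map whose derivative along $S$ is the chosen splitting.

The resulting foliation has tangent bundle $W$ along $S$, so its leaves are symplectic near $S$. By (8) it defines a global Dirac bracket, which is complete.

**The counterexample.** Let $P=S^2\times S^2\times T^*\mathbb R$, with points $(n_1,n_2,q,p)$ and the same area form on both unit spheres. Put
$$\phi=e^pn_1-n_2\in\mathbb R^3,\qquad M=S=\{\phi=0\}=\{n_1=n_2,\ p=0\},\qquad F=TM.$$
The three constraints are independent along $S$, and $G=R=\mathbb R\,\partial_q$. The skew $3\times3$ matrix $c$ is nonzero on $S$, so it has rank $2$ near $S$. Thus (H1)–(H3) hold, and $S$ is final for every energy independent of $q$.

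Since $F=T$, condition (8) forces any global Dirac bracket to be complete. But $R^\Omega/TS$ is the pullback of $TS^2$ to $S\cong S^2\times\mathbb R$. A flat bundle over a simply connected base is trivial, and this bundle is not. ∎

**Remark.** Sometimes no Poisson bracket on $P$ works at all. Let $M=S$ be the diagonal in $P=S^2\times S^2$, with $F=TM$. Suppose that a Poisson structure near $S$ had $X_H(x)\in\operatorname{Sol}_x(H)$ for all $H$ and all $x\in S$. Then $S$ would be a symplectic leaf.

A standard argument excludes this. The conormal bundle of a leaf is the isotropy bundle of a transitive Lie algebroid, hence a locally trivial bundle of Lie algebras [Ma]. Here these have dimension $2$. If they are abelian, the bundle is flat. Otherwise their derived algebras form a line subbundle. Both are impossible for $T^*S^2$.

## 4. Proof of Theorem C

We may assume that $M$ is connected. For a Euclidean vector bundle $V\to M$, the Lagrangian subbundles of $V\oplus V^*$ are exactly the bundles
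$$L_A=\{(w+Aw,w-Aw):w\in V\}$$
with $A$ orthogonal. Put $\kappa(L_A)=[V\otimes\mathbb C,A]$. This class is additive and homotopy invariant, hence independent of the metric. It vanishes on $L_1=V$ and on $L_{-1}=V^*$.

Alekseev and Meinrenken [AM] use the same automorphism $A$ to attach a Dixmier–Douady bundle to a Dirac structure. The argument below is an orthogonal analogue of the Giroux–Latour theorem on generating forms for Lagrangian immersions [La].

A *presentation* of a Lagrangian subbundle $L\subset V\oplus V^*$ is a vector bundle $Z\supset V$ with a skew map $\pi:Z^*\to Z$, such that the induced map $Z^*\to Z/V$ is onto and
$$L=\{(\pi\xi,\xi|_V):\pi\xi\in V\}.$$
By skew-symmetry, the surjectivity is equivalent to injectivity of $\pi$ on $V^\circ$. For a 2-form $B$, write $L^B=\{(v,\alpha+B(v,\cdot)):(v,\alpha)\in L\}$.

**Lemma 3.** *Given a presentation of $L$, there are a splitting $Z=V\oplus Y$ and a 2-form $B$ on $Z$, vanishing on $V\times V$, with*
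$$\operatorname{graph}\pi=(L\oplus Y)^B.$$
*In particular $\kappa(L)=0$.*

*Proof.* Choose a subbundle $\Xi\subset Z^*$ mapped isomorphically onto $Z/V$, and put $Y=\pi\Xi$. Define $B$ by $B|_{V\times V}=0$ and $B(\pi\xi,\cdot)=\xi$ for $\xi\in\Xi$. This is consistent on $Y\times Y$ because $\pi$ is skew.

The Lagrangian subbundle $(\operatorname{graph}\pi)^{-B}$ contains $Y$. Its covectors therefore annihilate $Y$, so it has the form $L'\oplus Y$ with $L'\subset V\oplus V^*$. Consider its elements with vector part in $V$. Since $B|_{V\times V}=0$, they give $L'=L$.

Scaling $B$ and $\pi$ shows that $L\oplus Y$ is homotopic to $Z^*$. Hence $\kappa(L)=0$. ∎

**Lemma 4.** *If $L_A$ has a presentation and $\|A'-A\|<2$ at every point, then $L_{A'}$ has a presentation.*

*Proof.* We first show that three operations preserve the existence of a presentation.

- *The action of an automorphism of $V$.* Extend it to $Z$ and transport $\pi$.
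- *The shear $(v,\alpha)\mapsto(v+\beta\alpha,\alpha)$, with $\beta$ skew.* Add $\beta$ to $\pi$.
- *The shear $(v,\alpha)\mapsto(v,\alpha+\beta v)$, with $\beta$ skew.* This requires a larger bundle, as follows.

Write $Z=V\oplus Y$ and $\pi=(\pi_V,\pi_Y)$. Put $Z'=V\oplus(Y\oplus V\oplus V^*)$ and define $\pi':Z'^*\to Z'$ by
$$\pi'(\alpha;\lambda,\gamma,w)=\big(w;\ \pi_Y(\gamma,\lambda),\ \pi_V(\gamma,\lambda)-w,\ \gamma+\beta w-\alpha\big).$$
The pairing of the argument with the value is zero, so $\pi'$ is skew. The last three components can be prescribed by choosing $(\gamma,\lambda)$, then $w$, then $\alpha$. They vanish for some $\lambda$ exactly when $(w,\gamma)\in L$ and $\alpha=\gamma+\beta w$. So $\pi'$ presents the sheared subbundle.

Now put $\Theta=A'A^{-1}$. By hypothesis $1+\Theta$ is invertible. Let
$$h=\tfrac12(1+\Theta),\qquad \beta=(1+\Theta)^{-1}(1-\Theta).$$
Then $\beta$ is skew, it commutes with $h$, and $h(1-\beta^2)=(h^{\mathsf T})^{-1}$. The map
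$$\begin{pmatrix}h&h\beta\\h\beta&h\end{pmatrix}=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}\begin{pmatrix}h&0\\0&(h^{\mathsf T})^{-1}\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix}$$
sends $(w+Aw,w-Aw)$ to $(w+A'w,w-A'w)$. It is a product of the three operations. ∎

We use two results from topology, with K-theory taken to be representable.

- **Bott's exact sequence** [At, Ka]. The sequence $KO^0(M)\xrightarrow{\eta}KO^{-1}(M)\to K^{-1}(M)$ is exact. Here $KO^{-1}(M)=[M,\mathrm O]$, the first map is $[V]\mapsto[V,-1]$, and the second is complexification. Moreover $2\eta=0$.
- **Calder–Siegel** [CS]. Homotopic maps from a finite-dimensional normal space to a compact connected manifold with finite fundamental group are uniformly homotopic. That is, they are joined by a path of maps that is continuous for the supremum metric. This is needed only for noncompact $M$.

**Necessity.** Given a constraint realization, choose a splitting $TM=F\oplus N$. By (2), $D=L\oplus N^*$, where $L\subset F\oplus F^*$ is presented by $(TP|_M,\Pi^\sharp)$. Lemma 3 gives $\kappa(D)=0$.

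**Sufficiency.** Let $D=L_A$ and suppose that $\kappa(D)=0$. Choose a Euclidean bundle $\nu$ with $TM\oplus\nu=M\times\mathbb R^n$. By Bott's sequence and $2\eta=0$, the class of $A\oplus1:M\to\mathrm O(n)$ is $\eta[V_0]$ for a vector bundle $V_0$. After increasing $n$ (with $n\ge3$), we may assume that
$$M\times\mathbb R^n=V_0\oplus V_1$$
orthogonally, and that $A\oplus1$ is homotopic in $\mathrm O(n)$ to $\sigma=(-1)\oplus1$.

The bundle $L_\sigma=V_0^*\oplus V_1$ has a presentation. For the first summand take $Z=V_0$ and $\pi=0$. For the second take $Z=V_1\oplus V_1^*$ and $\pi(\alpha,w)=(w,-\alpha)$.

By Calder–Siegel, $\sigma$ and $A\oplus1$ are joined by a finite chain of continuous maps with consecutive uniform distances less than $1$. Smoothing the intermediate maps gives a smooth chain with distances less than $2$. By Lemma 4, $L_{A\oplus1}=D\oplus\nu$ has a presentation $(Z,\pi)$. The image of $\pi$ contains $\nu$, so $Z^*\to Z/TM$ is onto. Hence the same pair presents $D$.

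It remains to pass from this linear statement to a Poisson manifold. As in [CZ], we use a gauge transformation of a pullback. Take $Z=TM\oplus Y$ and $B$ from Lemma 3, and let $p:Y\to M$ be the projection. Using a linear connection, write tangent vectors at $y\in Y$ as $(\dot x,\dot y)\in TM\oplus Y$. Define a 1-form on $Y$ by
$$\theta_y(\dot x,\dot y)=B(y,\dot x+\tfrac12\dot y).$$
Along the zero section $d\theta=B$, since $B$ vanishes on $TM\times TM$.

Pullbacks by submersions and gauge transformations by closed forms preserve Dirac structures [Bu]. So $(p^!D)^{d\theta}$ is a Dirac structure on $Y$. Along $M$ it equals $(D\oplus Y)^B=\operatorname{graph}\pi$. Being the graph of a bivector is an open condition, so this structure is Poisson on a neighbourhood $P$ of $M$. Since $\pi$ presents $D$, we have a constraint realization with $F=TM$.

**The example.** On $\mathrm{SU}(2)=S^3$ consider the Cartan–Dirac structure
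$$D_g=\{(\xi^L-\xi^R,\ \tfrac12\langle\xi^L+\xi^R,\cdot\rangle):\xi\in\mathfrak{su}(2)\}.$$
It is integrable for the Courant bracket twisted by the Cartan 3-form [SW]. The twist enters the integrability condition only through triples of vectors tangent to a conjugacy class. These classes have dimension at most $2$, so $D$ is an ordinary Dirac structure.

In the left trivialization, with the metric $\frac12\langle\cdot,\cdot\rangle$, we have $A_g=-\operatorname{Ad}_{g^{-1}}$. The defining representation $\tau$ generates $K^{-1}(S^3)=\mathbb Z$, and
$$\operatorname{Ad}_{\mathbb C}\oplus1\cong\tau\otimes\tau=(\tau\otimes1)(1\otimes\tau).$$
Each factor on the right has class $2[\tau]$. Hence $\kappa(D)=-4[\tau]\neq0$. ∎

**Remark.** The class $\kappa$ vanishes on contractible manifolds, so Theorem A applies locally to every Dirac structure. It also vanishes if $D\cap TM\cong\ker(A-1)$ or $D\cap T^*M\cong\ker(A+1)$ has constant rank. Indeed, on the orthogonal complement of that eigenbundle the spectrum of $A$ misses a fixed point of the circle, so the complexification has a continuous logarithm.

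## 5. Proofs of Theorem D and Corollary E

### The Poisson structure

Write sections of $D$ as $s=(v_s,\alpha_s)$. With anchor $s\mapsto v_s$ and bracket
$$[s,t]=([v_s,v_t],\ \mathcal L_{v_s}\alpha_t-i_{v_t}d\alpha_s),$$
the bundle $D$ is a Lie algebroid [Co]. The form $\omega(s,t)=\alpha_s(v_t)$ is skew. Expanding the bracket gives
$$\omega([s,t],w)=v_s\omega(t,w)-\omega(t,[s,w])-v_t\omega(s,w)+v_w\omega(s,t)+\omega(s,[t,w]).$$
This is the well-known cocycle identity
$$\sum_{\rm cyclic}\big(v_s\omega(t,w)+\omega(s,[t,w])\big)=0. \tag{10}$$

We use the standard affine Poisson structure of a Lie algebroid with a 2-cocycle. Let $\ell_s$ be the fibrewise linear function on $D^*$ defined by $s$, and let $f,g$ be pulled back from $M$. Set
$$\{f,g\}=0,\qquad\{f,\ell_s\}=v_sf,\qquad\{\ell_s,\ell_t\}=-\ell_{[s,t]}-\omega(s,t). \tag{11}$$
Without $\omega$ this is the linear Poisson structure on the dual of a Lie algebroid. The added term does not affect Jacobiators containing a function from $M$. Its contribution to the Jacobiator of $\ell_s,\ell_t,\ell_w$ is the left side of (10). So (11) is Poisson.

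At $x\in M$ we have $T_xD^*=T_xM\oplus D_x^*$. Suppose that a function $E$ on $D^*$ has differential
$$dE(x)=(\xi,s)\in T_x^*M\oplus D_x,\qquad s=(v,\alpha).$$
By (11), $\{f,E\}(x)=vf$ and
$$\{\ell_t,E\}(x)=-\xi(v_t)-\omega(t,s)=(\alpha-\xi)(v_t).$$
Consequently,
$$dE(x)=\big(\alpha,(v,\alpha)\big)\quad\Longrightarrow\quad X_E(x)=v\in T_xM. \tag{12}$$

### Proof of Theorem D

Statement 2 implies statement 1 by Lemma 1 with $H=0$.

Assume statement 1. The map $\mu$ of (6) has locally constant rank, so there is a smooth bundle map $\mu'$ with $\mu\mu'\mu=\mu$. Put $j\xi=\mu'(\xi,0)$. Since $S$ is closed, $j$ extends to a bundle map $T^*M\to D$ over $M$. Using a complete Riemannian metric, define
$$r(n)=\exp_x(j^*n),\qquad n\in D_x^*.$$
This is a smooth retraction. Along $M$ it satisfies $d(H\circ r)=(dH,j\,dH)$.

Suppose that $\operatorname{Sol}_x(H)\neq\emptyset$. Then $(dH(x),0)$ is in the image of $\mu$, so $\mu(j\,dH(x))=(dH(x),0)$. This means that $j\,dH(x)=(v,dH(x))$ for some $v\in\operatorname{Sol}_x(H)$. By (12), $X_{H\circ r}(x)=v$.

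Choose finitely many sections $s_i$ of $D$ whose restrictions to $S$ lie in and span the bundle $G\oplus0$. Put $\psi_i=\ell_{s_i}$. These functions vanish on $M$. By (12) with $\alpha=0$, the vectors $X_{\psi_i}(x)=v_{s_i}(x)$ span $G_x$. Since $\operatorname{Sol}_x(H)=v+G_x$, formula (5) follows. ∎

### Proof of Corollary E

Subanalytic methods for implicit differential equations appear in [CE]. We need only the following standard properties of semialgebraic and globally subanalytic sets, which we call definable [DM]:

- The class is closed under first-order definitions.
- A definable set is a finite disjoint union of definable smooth submanifolds.
- A definable subset with empty interior in a definable $d$-manifold has dimension less than $d$.

For a submanifold $\Sigma\subset M$, write $\operatorname{Sol}^\Sigma_x(H)$ for the solution set with $S=\Sigma$. Call $\Sigma$ *uniform* if $\dim\operatorname{Sol}^\Sigma_x(H)$ is constant on it, where $\dim\emptyset=-1$.

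We show by induction on $d=\dim Z$ that every definable $Z\subset M$ has a finite partition into uniform submanifolds. Partition $Z$ into definable submanifolds, and let $\Sigma$ be one of dimension $d$. The finitely many level sets of $x\mapsto\dim\operatorname{Sol}^\Sigma_x(H)$ are definable. Their interiors in $\Sigma$ have the same tangent spaces as $\Sigma$, so they are uniform. After doing this for each such $\Sigma$, what remains of $Z$ has dimension less than $d$. This completes the induction.

Apply the claim to $Z=M$, and let the $S_i$ be the pieces whose solution sets are nonempty. On each of them $\dim G_x$ is constant. Theorem D, applied in an open set in which $S_i$ is closed, gives (5). The vector field $X_{H\circ r}$ is tangent to $S_i$, and its integral curves in $S_i$ solve (1). This proves statement 1.

Let $x(t)$ be a differentiable solution and let $\Sigma$ be any piece of the partition. The set $\{t:x(t)\in\Sigma\}$ has at most countably many isolated points. At each of its other points, difference quotients of local defining functions of $\Sigma$ show that $\dot x(t)\in T_{x(t)}\Sigma$. Hence $\dot x(t)\in\operatorname{Sol}^\Sigma_{x(t)}(H)$, and $\Sigma$ is one of the $S_i$. There are finitely many pieces, so statement 2 follows. ∎

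## References

- [AM] A. Alekseev, E. Meinrenken, *Dirac structures and Dixmier–Douady bundles*, arXiv:0907.1257.
- [At] M. F. Atiyah, *K-theory and reality*, Quart. J. Math. 17 (1966), 367–386.
- [BCS] C. Bizdadea, A. Constantin, S. O. Saliu, *Note on irreducible approach to reducible second-class constraints*, arXiv:hep-th/0004047.
- [BGL] I. Batalin, M. Grigoriev, S. Lyakhovich, *Non-Abelian conversion and quantization of non-scalar second-class constraints*, arXiv:hep-th/0501097.
- [Bu] H. Bursztyn, *A brief introduction to Dirac manifolds*, arXiv:1112.5037.
- [CE] H. Cendra, M. Etchechoury, *Desingularization of implicit analytic differential equations*, J. Phys. A 39 (2006).
- [CEF] H. Cendra, M. Etchechoury, S. J. Ferraro, *An extension of the Dirac and Gotay–Nester theories of constraints for Dirac dynamical systems*, J. Geom. Mech. 6 (2014); arXiv:1106.3354.
- [CFZ] I. Calvo, F. Falceto, M. Zambon, *Deformation of Dirac structures along isotropic subbundles*, arXiv:math/0702025.
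- [Co] T. Courant, *Dirac manifolds*, Trans. Amer. Math. Soc. 319 (1990), 631–661.
- [CS] A. Calder, J. Siegel, *Homotopy and uniform homotopy*, Trans. Amer. Math. Soc. 235 (1978), 245–270.
- [CZ] A. S. Cattaneo, M. Zambon, *Coisotropic embeddings in Poisson manifolds*, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0611480.
- [Di] P. A. M. Dirac, *Generalized Hamiltonian dynamics*, Canad. J. Math. 2 (1950), 129–148.
- [DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.
- [Ka] M. Karoubi, *K-Theory: An Introduction*, Springer, 1978, Chapter III.
- [La] F. Latour, *Transversales lagrangiennes, périodicité de Bott et formes génératrices pour une immersion lagrangienne dans un cotangent*, Ann. Sci. École Norm. Sup. 24 (1991), 3–55.
- [Ma] K. Mackenzie, *General Theory of Lie Groupoids and Lie Algebroids*, Cambridge University Press, 2005.
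- [Sn] J. Śniatycki, *Dirac brackets in geometric dynamics*, Ann. Inst. H. Poincaré A 20 (1974), 365–372.
- [SW] P. Ševera, A. Weinstein, *Poisson geometry with a 3-form background*, Progr. Theoret. Phys. Suppl. 144 (2001), 145–154.
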